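\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{synopsis}[theorem]{Synopsis}

\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\DTM}{\mathrm{DTM}}
\newcommand{\MTM}{\mathrm{MTM}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hck}{\mathrm{Hck}}
\newcommand{\Conf}{\mathrm{Conf}}
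\newcommand{\rH}{\mathrm H}
\newcommand{\rM}{\mathrm M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\ul}{\underline}
\newcommand{\pr}[1]{\langle\rho,#1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{An unconditional geometric Satake equivalence\\ for integral motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the geometric Satake equivalence for motives with integral coefficients, for any smooth curve over any quasi-compact quasi-separated base. This removes the Beilinson--Soul\'e hypothesis, and the restrictions to the affine line and to Tate motives, from the theorem of Cass, van den Hove and Scholbach. The equivalence holds for every accessible t-structure for which the Tate twist is exact, and it describes the whole heart on the Hecke prestack. We deduce it from a statement involving no t-structure: the algebra governing motives on the Hecke prestack differs from a generalized Schur algebra only by positive Tate twists. It also follows that the derived category of representations of the dual group embeds fully faithfully into motives on the Hecke prestack.
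\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motives on the Hecke prestack of a curve}
Let $G$ be a split reductive group with dual group $\hat G$ over $\Z$, let $X$ be a smooth curve over a scheme $S$, and let $I$ be a nonempty finite set. The geometric Satake equivalence \cite{MV} turns representations of $\hat G^I$ into sheaves on the Hecke prestack $\Hck_{G,I}=L_I^+G\backslash\Gr_{G,I}$ over $X^I$. These sheaves are the coefficients for the cohomology of shtukas \cite{Laf}. For motives with integral coefficients, Cass, van den Hove and Scholbach \cite[Theorem 1.3]{CHS} proved an equivalence
\begin{equation}\label{eq:CHS}
\Sat^{G,I}\cong\Rep_{\hat G^I}(\MTM(S)).
\end{equation}
It is subject to three restrictions. First, $S$ must be smooth over a field or a Dedekind ring and satisfy Beilinson--Soul\'e vanishing, which is open even for $S=\Spec\mathbf C$. Second, $X$ must be $\A^1$, as the necessary t-structure on powers of other curves is not known in general \cite[Remark 4.3]{CHS}. Third, the motives must be Tate.

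We remove all three. The vanishing of motivic cohomology in negative \emph{degree}, which is conjectural, is replaced by its vanishing in negative \emph{weight}, which is a theorem. From now on $S$ is any quasi-compact quasi-separated scheme, and $X/S$ is any smooth separated curve of finite presentation. We work in the category $\cD$ obtained from motives by adjoining a square root of the Tate twist. This merely doubles $\DM$, and it removes the grading that $\hat G$ carries in \eqref{eq:CHS} (Remark \ref{rem:graded}).

The scheme $X^I$ has strata $X^\phi$ indexed by the partitions $\phi$ of $I$. We write $U_\phi$ for the open set where coordinates in different blocks are distinct, and $\hat G^\phi$ for the product of copies of $\hat G$ indexed by the blocks. A bound $W$ on the relative positions determines a closed part $\Hck^W$ of $\Hck_{G,I}$. It also determines a constructible sheaf of rings $\ul A_W$ on $X^I$, whose stalk along $X^\phi$ is a generalized Schur algebra of $\hat G^\phi$. Let $F$ be the sum of the weight functors. Our key result is the following.

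\begin{theorem}[Proposition \ref{prop:monad}, Theorem \ref{thm:schur}]\label{intro:key}
The functor $F$ identifies motives on $\Hck^W$ with modules over an algebra $\cA_W\in\DM(X^I)$. There is a canonical map of algebras $\epsilon\colon\cA_W\to\ul A_W$ whose fiber is built, by colimits and extensions, from the motives $j_!\Z(m)[m]$ with $m\ge1$, where $j$ runs over the inclusions of the $U_\phi$.
\end{theorem}

Thus $\epsilon$ plays the role of the projection to the zeroth slice \cite{Voe}. Maps of this kind have no higher homotopies, and this lets us transport $\epsilon$ from $\A^1_\Z$ to all curves.

\subsection{Application: an unconditional motivic Satake equivalence}
On each $\DM(X^\phi)$, choose an accessible t-structure for which the Tate twist is t-exact. No conjecture is needed for this, since every twist-stable set of motives, such as $\{\Z(n)\}_{n\in\Z}$, generates one. Let $\rM(X^I)$ be the heart of the glued t-structure on $\cD(X^I)$.

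\begin{theorem}[\S\ref{sec:t}]\label{intro:main}
Let $S$, $X$, $I$ and the t-structures be arbitrary as above.
\begin{enumerate}
\item Bounded motives on $\Hck_{G,I}$ carry a t-structure whose connective objects are those with stalks in degrees $\le-\langle2\rho,\mu\rangle$ along each Schubert cell of type $\mu$. The functor $F$ induces an equivalence from its heart $\Perv(\Hck_{G,I})$ to the category of objects $M\in\rM(X^I)$ equipped with compatible bounded actions of $\hat G^\phi$ on $M|_{U_\phi}$ for all $\phi$.
\item If the connective part on each $X^\phi$ contains $\Z$ and is stable under $\otimes$, the equivalence is monoidal for the truncated convolution and tensor products.
\item Let $\cL\subset\rM(X^I)$ consist of motives that are transversal to the diagonals (for instance dualizable) and lie in the heart on each stratum. Then the objects $\cF$ with $F\cF\in\cL$ correspond to the bounded representations of $\hat G^I$ in $\cL$.
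\end{enumerate}
\end{theorem}

Even in the setting of \cite{CHS}, part (1) goes beyond \eqref{eq:CHS}, because it describes all bounded mixed Tate motives on $\Hck_{G,I}$ and not only the Satake subcategory. Part (3) contains the following. For any $S$, let $\MTM(S)$ be the heart of the t-structure on Tate motives generated by the $\Z(n)$.

\begin{corollary}[\S\ref{sec:tate}]\label{intro:BS}
For $X=\A^1$, the equivalence of symmetric monoidal categories \eqref{eq:CHS} holds over every quasi-compact quasi-separated scheme $S$.
\end{corollary}

These results follow from one without t-structures. Call a full subcategory $\cC\subset\cD(X^I)$ \emph{slim} if
\begin{equation}\label{eq:slim}
\Hom\bigl(M|_{U_\phi}(m)[k],\,N|_{U_\phi}\bigr)=0\qquad\text{for all }M,N\in\cC,\text{ all }\phi,\text{ and all }k\ge m\ge1.
\end{equation}
Let $\Sat(\cC)$ be the $\infty$-category of bounded motives $\cF$ on $\Hck_{G,I}$ with $F\cF\in\cC$. Let $\Rep_{\hat G,I}(\cC)$ be the colimit over $W$ of the $\infty$-categories of $\ul A_W$-modules with underlying object in $\cC$.

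\begin{theorem}[Theorems \ref{thm:monoidal} and \ref{thm:slim}]\label{intro:stable}
There is a canonical functor $\cS$ from $\Rep_{\hat G,I}(\cD(X^I))$ to bounded motives on $\Hck_{G,I}$. It commutes with base change and is monoidal on homotopy categories. For every slim $\cC$, it restricts to an equivalence of $\infty$-categories
\[
\Rep_{\hat G,I}(\cC)\xrightarrow{\ \sim\ }\Sat(\cC).
\]
\end{theorem}

For additive twist-stable $\cC$, slimness is also necessary, already for $G=\Gm$ and one leg (Proposition \ref{prop:sharp}). It holds for all Tate motives of one fixed twist, which gives a derived statement.

\begin{corollary}[\S\ref{sec:tate}]\label{intro:derived}
Suppose $\rH^*(X^I,\Z(0))=\Z$, as happens if $S$ is smooth over a field or a Dedekind ring and $X^I$ is connected. Then $\cS$ embeds the bounded derived category of finitely generated $\hat G^I$-modules fully faithfully and monoidally into $\cD(\Hck_{G,I})$. The image consists of the bounded $\cF$ for which $F\cF$ is a constant perfect complex.
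\end{corollary}

\subsection{Earlier work and future directions}
We use \cite{CHS} over $\Spec\Z$ as an input, in particular its cellular decompositions and its identification of the dual group. Studying $F$ through its left adjoint goes back to \cite{MV}, and was developed in \cite[\S VI.10]{FS} and \cite[\S6.1]{CHS}. The category in Theorem \ref{intro:main}(1) is the motivic form of one introduced by Gaitsgory \cite[Theorem 2.6]{Gai}, who treats perverse sheaves over symmetric powers of a curve. Relative perverse t-structures are used in \cite[\S VI.7]{FS}, and passing to formal coordinates is a standard device of \cite{BD}.

Other motivic Satake equivalences are due to Richarz--Scholbach \cite{RS} for rational Tate motives, to van den Hove \cite{vdH} for ramified groups, to Scholze \cite{Sch} for Berkovich motives on the Fargues--Fontaine curve, and to Pham \cite{Pha} for perverse Nori motives. Each is formulated for a particular class of motives on which a motivic t-structure is available. The closest relative of Corollary \ref{intro:derived} is the Casselman--Shalika equivalence of \cite{CHSexp}, which concerns exponential Tate motives on the local affine Grassmannian.

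We do not treat non-split groups. We also do not determine the fiber of $\epsilon$ exactly, which would be the task of a derived Satake equivalence over $X^I$.

\subsection{Outline}
Section \ref{sec:motives} collects the facts on motives that replace Beilinson--Soul\'e vanishing. Section \ref{sec:BD} shows that passing to formal coordinates on a curve does not affect the maps we need. In Section \ref{sec:functor} we prove Theorem \ref{intro:key} and construct $\cS$. The equivalences are deduced in Section \ref{sec:satake}.

\section{Motivic sheaves}\label{sec:motives}

\subsection{Recollections}
All schemes are quasi-compact and quasi-separated. We write $\DM(Y)$ for the stable $\infty$-category of modules in $\mathrm{SH}(Y)$ over Spitzweck's motivic cohomology spectrum \cite{Spi}. We freely use the six functors, Nisnevich descent, localization, homotopy invariance, relative purity and continuity. See \cite{CD} and \cite[\S2.1]{CHS}, and \cite[Appendix C]{Hoy} for non-noetherian schemes. For smooth $f$, the left adjoint of $f^*$ is $f_\sharp$. We write $\Map$ for mapping spaces and $\Hom=\pi_0\Map$. All t-structures are indexed cohomologically.

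For every scheme $Y$ we have
\begin{equation}\label{eq:van}
\rH^p(Y,\Z(q))=0\qquad\text{if }q<0,\text{ or if }q=0\text{ and }p<0.
\end{equation}
Indeed, the motivic cohomology spectrum is a zero slice over every $Y$, and in weight zero it represents cdh cohomology with coefficients in $\Z$. See \cite[Theorem 1.1(6) and \S1.2]{BEM}, and \cite[Theorem B.4]{BH} for the comparison with Spitzweck's spectrum. For $Y$ smooth over a field or a Dedekind ring, \eqref{eq:van} is classical, and this case suffices when $S$ is of that form.

The motives $\Z(n)$ on $\Spec\Z$ span an ordinary category, and the symmetry of $\Z(1)\otimes\Z(1)$ is trivial. So $n\mapsto\Z(n)$ defines a symmetric monoidal functor from $\Z$-graded complexes to $\DM(\Spec\Z)$. Extending scalars to $\frac12\Z$-graded complexes gives
\[
\cD(Y)=\DM(Y)\oplus\DM(Y)(\tfrac12).
\]
The six functors extend to $\cD$. For $a\in\frac12\Z$ we put $M\{a\}=M(a)[2a]$.

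\subsection{Legs and cells}
Let $P$ be the set of partitions of $I$. We regard a partition as its set of blocks, and write $\psi\le\phi$ if $\phi$ refines $\psi$. The finest partition is denoted by $\circ$.

A \emph{base} is a scheme $Y$ with a smooth separated curve $C\to Y$ of finite presentation and sections $(x_i)_{i\in I}$, called the legs. Every scheme over a base is a base. The main example is $Y=X^I$ with $C=X\times_SX^I$. We call the case $X=\A^1_\Z$ the \emph{model}.

Recording which legs coincide gives a continuous map $Y\to P$, where the open subsets of $P$ are the upward closed ones. We denote the preimages of $\{\ge\phi\}$, $\{\le\phi\}$ and $\{\phi\}$ by $U_\phi$, $Z_\phi$ and $Y_\phi$. Here $Z_\phi$ is the closed subscheme where legs in the same block are equal, and $Y_\phi=Z_\phi\cap U_\phi$. Let $j_\phi\colon Y_\phi\to Y$ be the inclusion. For a locally closed $j\colon E\to Y$ we put $\Z_E=j_!\Z$.

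A sheaf of complexes on $P$ is a functor $V\colon P\to\mathrm D(\Z)$. Pull it back to the Zariski site of $Y$, and apply the colimit-preserving functor sending an open set $U$ to $\Z_U$. This defines a symmetric monoidal functor $V\mapsto\ul V\in\DM(Y)$, compatible with base change, with $j_\phi^*\ul V=V_\phi\otimes\Z$. The Yoneda lemma and its dual present $\ul V$ as a finite coend and a finite end:
\begin{equation}\label{eq:end}
\colim_{\psi\le\phi}\,V_\psi\otimes\Z_{U_\phi}\;\cong\;\ul V\;\cong\;\lim_{\psi\le\phi}\,V_\phi\otimes\Z_{Z_\psi}.
\end{equation}
We call $V$ a \emph{lattice} if each $V_\phi$ is a finitely generated free abelian group in degree zero.

\begin{definition}
For $r\ge0$, let $\cE_r(Y)\subset\DM(Y)$ be the smallest full subcategory that is stable under colimits and extensions and contains $\Z_{U_\phi}(m)[m]$ for all $\phi$ and all $m\ge r$.
\end{definition}

\begin{lemma}\label{lem:cells}
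Let $V$ be a lattice and $K\in\DM(Y)$.
\begin{enumerate}
\item We have $\cE_r\otimes\cE_s\subset\cE_{r+s}$ and $\ul V\in\cE_0$. Base change preserves $\cE_r$, and $K\in\cE_r(Y)$ if and only if $j_\phi^*K\in\cE_r(Y_\phi)$ for all $\phi$.
\item If $K\in\cE_1$, then $\Hom(K,\ul V[n])=0$ for all $n\in\Z$.
\item If $K\in\cE_0$, then $\Map(K,\ul V)$ is discrete. It is the set of families of maps $a_\phi\colon K|_{Z_\phi}\to V_\phi\otimes\Z$ such that, for $\psi\le\phi$, the map $a_\phi|_{Z_\psi}$ is the composite of $a_\psi$ with $V_\psi\to V_\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The opens $U_\phi$ are stable under intersection, which gives the first claim. The first formula in \eqref{eq:end} shows that $\ul V\in\cE_0$, and in particular that $\Z_{Y_\phi}\in\cE_0$. So $j_{\phi!}$ preserves $\cE_r$, and the rest of (1) follows by localization.

For (2) and (3), the second formula in \eqref{eq:end} reduces us to the target $\Z_{Z_\psi}$. The asserted vanishing conditions are stable under colimits and extensions in $K$. On generators they follow from \eqref{eq:van}, since
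\[
\Hom(\Z_{U_\phi}(m)[k],\Z_{Z_\psi})=\rH^{-k}(U_\phi\cap Z_\psi,\Z(-m)).
\]
Finally, an end of discrete spaces is the set of compatible families.
\end{proof}

\subsection{Modules}
Algebras are associative. For an algebra $R$ in $\cD(Y)$ and a full subcategory $\cC\subset\cD(Y)$ closed under isomorphisms, $\Mod_R(\cC)$ denotes the $\infty$-category of left $R$-modules with underlying object in $\cC$.

\begin{lemma}\label{lem:modules}
Let $R$ and $R'$ be algebras in $\cD(Y)$.
\begin{enumerate}
\item Let $h\colon R\to R'$ be a map of algebras such that $\Map(\fib(h^{\otimes n})\otimes M,N)$ is contractible for all $n\ge0$ and $M,N\in\cC$. Then restriction $\Mod_{R'}(\cC)\to\Mod_R(\cC)$ is an equivalence.
\item If all $\Map(R^{\otimes n},R')$ are discrete, then the space of algebra maps $R\to R'$ is the set of unital multiplicative maps in the homotopy category. The analogous statement holds for module maps $M\to N$ if all $\Map(R^{\otimes n}\otimes M,N)$ are discrete, and for module structures on $M$ if all $\Map(R^{\otimes n}\otimes M,M)$ are discrete.
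\end{enumerate}
\end{lemma}

\begin{proof}
The bar resolution computes the space of module maps $M\to N$ as a totalization of the spaces $\Map(R^{\otimes n}\otimes M,N)$. Resolving $R$ by free algebras computes the space of algebra maps $R\to E$ as a totalization of products of spaces $\Map(R^{\otimes n},E)$. Both descriptions are functorial in $R$. Module structures on $M$ are algebra maps $R\to\ul{\End}(M)$ \cite[\S4.7.1]{HA}.

In (1), all these spaces are unchanged when $R$ is replaced by $R'$, which gives full faithfulness and essential surjectivity. In (2) they are discrete, so the totalizations are equalizers.
\end{proof}

\section{Beilinson--Drinfeld Grassmannians}\label{sec:BD}

\subsection{Definitions}
Fix a split maximal torus and a Borel subgroup $T\subset B\subset G$. Let $\rho$ be the half sum of the positive roots and $w_0$ the longest element of the Weyl group. For a base $Y$, put $\Gamma=\sum_ix_i$. The loop groups $L^+G\subset LG$ and the Grassmannian $\Gr=\Gr_G$ over $Y$ are defined as in \cite[\S4.1]{CHS}. They depend only on the formal completion of $C$ along $\Gamma$.

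Zariski-locally on $Y$, these objects are products of base changes of the corresponding ones for $\A^1_\Z$. Indeed, near a point $y\in Y_\phi$ the divisor $\Gamma$ is a disjoint union of divisors $\Gamma_b$ indexed by the blocks $b\in\phi$. An \'etale coordinate at the point of $\Gamma_b$ over $y$ embeds $\Gamma_b$ into $\A^1_Y$ near $y$ and identifies the formal completions.

Hence the geometric facts of \cite[\S\S4.1, 5.1]{CHS} hold over $Y$. The torsor $LG\to\Gr$ is Zariski-locally trivial. The $\Gm$-action given by a regular dominant cocharacter is locally linearizable, with fixed points $\Gr_T$, attractor $\Gr_B$ and repeller $\Gr_{B^-}$. Over $Y_\phi$ there are sections $t^\mu$ for $\mu\in X_*(T)^\phi$. The $L^+G$-orbits are the orbits $\Gr^\mu$ of $t^\mu$ for dominant $\mu$. We write $\pr\mu=\sum_b\pr{\mu_b}$.

A \emph{bound} is a tuple $W=(W_i)_{i\in I}$ of nonempty finite sets of dominant cocharacters, each downward closed for the dominance order. For $b\subset I$, let $W_b$ be the set of dominant cocharacters lying below some $\sum_{i\in b}\mu_i$ with $\mu_i\in W_i$. The sum $W+W'$ of two bounds is defined in the same way, leg by leg.

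Let $\Gr^W\subset\Gr$ be the locus which over $Y_\phi$ is the union of the $\Gr^\mu$ with $\mu\in\prod_{b\in\phi}W_b$. It is closed, by the proof of \cite[Lemma 4.20]{CHS}. We give it the reduced structure if $Y$ is of finite type over $\Z$, and in general we pull it back from such a base. The choice does not affect motives. On $\Gr^W$ the group $L^+G$ acts through a smooth jet group $H=\mathrm{Res}_{n\Gamma/Y}G$. We put
\[
\cH_W(Y)=\cD(H\backslash\Gr^W),\qquad\cH(Y)=\bigcup_W\cH_W(Y).
\]
By homotopy invariance this is independent of $n\gg0$. Objects of $\cH(Y)$ are the \emph{bounded} motives on the Hecke prestack. The forgetful functor $u^*\colon\cH_W(Y)\to\cD(\Gr^W)$ is conservative. It has a left adjoint $u_\sharp$, and $u^*u_\sharp=\mathrm{act}_\sharp\mathrm{pr}^*$ \cite[Lemma 2.24]{CHS}.

The convolution $\cF\star\cG$ is the pushforward of the twisted product over $Y$, as in \cite[\S4.2]{CHS} but without the shift by $|I|$. It is a $\cD(Y)$-bilinear functor $\cH_W\times\cH_{W'}\to\cH_{W+W'}$, preserves colimits in each variable, and commutes with base change.

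\subsection{Formal coordinates}
For $n\ge2$, let $\tilde Y_n$ be the open subscheme of the vector bundle $\cO_{n\Gamma}$ over $Y$ consisting of the functions $z$ that generate $\cO_{n\Gamma}$ as an $\cO_Y$-algebra. On a geometric fiber, this means that $z$ separates the points of $\Gamma$ and has nonzero differential at each of them. So $\tilde Y_{n+1}\to\tilde Y_n$ is a torsor under a vector bundle. Put $\tilde Y=\lim\tilde Y_n$. There are maps
\[
Y\xleftarrow{\ g\ }\tilde Y\xrightarrow{\ (z(x_i))_i\ }\A^I_\Z.
\]
The algebra $\cO_{n\Gamma}$ is locally free of rank $n|I|$, and $\prod_i(z-z(x_i))^n$ vanishes in it. Therefore $z$ identifies the formal completion along $\Gamma$, with its legs, with that of $\A^1$ along $\sum_iz(x_i)$. Consequently \emph{all the objects above become, over $\tilde Y$, base changes from the model}.

\begin{lemma}\label{lem:coord}
Let $K\in\DM(Y)$ and let $V$ be a lattice.
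\begin{enumerate}
\item The functor $g^*$ is conservative.
\item We have $K\in\cE_r(Y)$ if and only if $g^*K\in\cE_r(\tilde Y)$.
\item If $K\in\cE_0(Y)$, then $\Hom(K,\ul V)\to\Hom(g^*K,g^*\ul V)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
By homotopy invariance and continuity, pullback from $\tilde Y_2$ to $\tilde Y$ is fully faithful. It preserves colimits, so it identifies $\cE_r(\tilde Y_2)$ with $\cE_r(\tilde Y)$. We may thus replace $\tilde Y$ by $\tilde Y_2$, so that $g$ is smooth. Put $Q=g_\sharp\Z$.

Over $Y_\phi$, the values and differentials of $z$ exhibit $\tilde Y_2$ as a torsor under a vector bundle over
\[
\Conf_\phi\times\prod_{b\in\phi}(\omega_b\smallsetminus0).
\]
Here $\Conf_\phi\subset\A^\phi$ is the locus of distinct coordinates, and $\omega_b$ is the cotangent line along the leg $b$. The scheme $\Conf_\phi$ is an iterated fibration in complements of disjoint sections in $\A^1$. The corresponding Gysin triangles split, because these sections are principal divisors. So the motive of $\Conf_\phi$ is the sum of $\Z$ and copies of $\Z(m)[m]$ with $m\ge1$. The motive of $\omega_b\smallsetminus0$ is an extension of $\Z$ by $\Z(1)[1]$, split Zariski-locally. We conclude that $\fib(Q\to\Z)\in\cE_1(Y)$, and that $Q\to\Z$ has a section Zariski-locally on each stratum.

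If $g^*K=0$, then $Q\otimes K=g_\sharp g^*K=0$, and the local sections show that $K=0$. This is (1).

For (2), note that $g_\sharp$ sends the generators of $\cE_r(\tilde Y_2)$ into $\cE_r(Y)$. So if $g^*K\in\cE_r$, then $Q^{\otimes(n+1)}\otimes K\in\cE_r$ for all $n\ge0$. These objects form the \v Cech nerve of $g$ tensored with $K$. Its colimit is $K$, since this is true after applying the conservative functor $g^*$. Hence $K\in\cE_r$. The converse is clear.

For (3), we have $\Hom(g^*K,g^*\ul V)=\Hom(Q\otimes K,\ul V)$. The fiber of $Q\otimes K\to K$ lies in $\cE_1$, so Lemma \ref{lem:cells}(2) applies.
\end{proof}

\section{The Satake functor}\label{sec:functor}

\subsection{Constant terms}
For $\nu\in X_*(T)$, consider the part of total degree $\nu$ of the attractor ($+$) or repeller ($-$) of $\Gr^W$. Let $p_\nu^\pm$ and $f_\nu^\pm$ be its maps to $\Gr^W$ and to $Y$. We define $F=\bigoplus_\nu F_\nu\colon\cH_W(Y)\to\cD(Y)$ by
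\begin{equation}\label{eq:F}
F_\nu=f^+_{\nu!}\,p_\nu^{+*}\,u^*\{\pr\nu\}\;\cong\;f^-_{\nu*}\,p_\nu^{-!}\,u^*\{\pr\nu\}.
\end{equation}
The isomorphism is hyperbolic localization, combined with the finiteness of the fixed locus over $Y$. The proof in \cite[Theorem B]{Ric} is written over an arbitrary base and applies to motives \cite[Proposition 2.5]{CHS}. The functor $F$ is independent of $W$. It differs from the fiber functor of \cite[Definition 5.33]{CHS} by the twists $(\pr\nu)$.

Over $Y_\phi$, the functor $F$ splits more finely into summands $F_\lambda$ with $\lambda\in X_*(T)^\phi$. For dominant $\mu\in X_*(T)^\phi$ put
\[
s_\mu\cF=(t^{w_0\mu})^*u^*\cF\{-\pr\mu\}.
\]
The functor $s_\mu$ is conservative on equivariant motives on $\Gr^\mu$, because the orbit map has Zariski-local sections \cite[Proposition 3.2]{CHS}. The attractor of $t^{w_0\mu}$ meets $\Gr^{\mu'}$ only if $\mu'\ge\mu$, and meets $\Gr^\mu$ only in $t^{w_0\mu}$ \cite[Theorem 3.2]{MV}. Hence
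\begin{equation}\label{eq:extreme}
F_{w_0\mu}\cF=s_\mu\cF\qquad\text{if $\cF$ vanishes on $\Gr^{\mu'}$ for all $\mu'>\mu$.}
\end{equation}

\begin{proposition}\label{prop:monad}
The functor $F\colon\cH_W(Y)\to\cD(Y)$ is conservative, preserves colimits, and has a $\cD(Y)$-linear left adjoint $L$. It induces an equivalence
\[
\cH_W(Y)\cong\Mod_{\cA_W}(\cD(Y)),\qquad\cA_W:=FL\Z.
\]
All of this is compatible with base change.
\end{proposition}

\begin{proof}
The first formula in \eqref{eq:F} shows that $F$ is linear, preserves colimits and commutes with base change. The second gives the left adjoint $L=\bigoplus_\nu L_\nu$, with $L_\nu=u_\sharp\,p^-_{\nu!}\,f_\nu^{-*}\{-\pr\nu\}$, and $L$ has the same three properties. The isomorphism in \eqref{eq:F} is composed of units, counits and exchange maps. It is therefore compatible with base change and with tensoring by objects of $\cD(Y)$, and hence so is the adjunction.

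If $\cF\ne0$, it is nonzero over some $Y_\phi$. Choosing a maximal $\mu$ with $s_\mu\cF\neq0$, we get $F\cF\ne0$ from \eqref{eq:extreme}. We conclude by the linear form of the Barr--Beck--Lurie theorem \cite[Proposition 4.8.5.8]{HA}.
\end{proof}

\subsection{The affine line over the integers}
Let $W$ be a bound for a single leg. Consider the $\hat G$-modules all of whose weights are Weyl conjugate to elements of $W$. They are the modules over a ring $A(W)$, finite free over $\Z$, the generalized Schur algebra \cite{Don}. The ring $\cO(\hat G)$ is the filtered union of the duals $A(W)^\vee$. Both facts also follow from \cite[Corollary 6.10, Theorems 6.11 and 6.18]{CHS}.

For a general bound $W$ and $\phi\in P$, put
\[
A_{W,\phi}=\bigotimes_{b\in\phi}A(W_b).
\]
Its modules are the $\hat G^\phi$-modules bounded by $(W_b)_b$. For $\psi\le\phi$, restriction along the diagonal $\hat G^\psi\to\hat G^\phi$ corresponds to a ring map $A_{W,\psi}\to A_{W,\phi}$. So $A_W$ is an algebra in lattices, and $\ul A_W$ is an algebra in $\DM(Y)$. Enlarging $W$, and tensoring representations, give compatible algebra maps
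\begin{equation}\label{eq:comult}
A_{W'}\to A_W\quad(W\subset W'),\qquad A_{W+W'}\to A_W\otimes A_{W'}.
\end{equation}

Here is what we use from \cite{CHS}, in our normalization.

\begin{synopsis}\label{syn}
On the model, there is a functor $\cS^0_I$ from finite free $\hat G^I$-modules to the homotopy category of $\cH(\A^I_\Z)$, with an isomorphism $F\cS^0_I(V)\cong V\otimes\Z$. It has the following properties.
\begin{enumerate}
\item[(a)] It is monoidal for $\star$. It sends $A_{W,\circ}$-modules into $\cH_W$. The functor $F_\nu$ corresponds to the $\nu$-weight space of the diagonal torus $\hat T$.
\item[(b)] Over $Z_\phi=\A^\phi$ we have $\cS^0_I(V)|_{Z_\phi}\cong\cS^0_\phi(V|_{\hat G^\phi})$, compatibly with $F$ and with the monoidal structures.
\item[(c)] Over $U_\circ$ we have $\cS^0_I(\boxtimes_iV_i)\cong\boxtimes_i\cS^0_{\{i\}}(V_i)$, compatibly with $F$. There the left adjoint $L$ also commutes with exterior products.
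\item[(d)] Let $|I|=1$. For the t-structure on Tate motives generated by the $\Z(n)$, we have $\rH^0(\cA_W)=A(W)\otimes\Z$. The action of $\cA_W$ on $F\cS^0_I(V)$ is the given action of $A(W)$ on $V$.
\item[(e)] Let $|I|=1$, and suppose $F_\lambda L_\nu\Z\neq0$. Then $F_\lambda L_\nu\Z=f_!\Z\{d\}$, where $d=\dim H+\pr{\lambda-\nu}$ and $f$ has relative dimension at most $d$. The source of $f$ has a filtrable decomposition into cells $\A^a\times\Gm^e$.
\end{enumerate}
\end{synopsis}

To obtain $\cS_I^0$, apply \cite[Theorem 1.3]{CHS} for $S=\Spec\Z$ to the graded representation $\bigoplus_\nu V_\nu(-\pr\nu)$, and shift by $[-|I|]$. In the rest of this paragraph, numbers refer to \cite{CHS}. Part (a) is contained in Proposition 5.51 and Theorems 6.11 and 6.18. On the objects $\cS^0_I(V)$ convolution needs no truncation, by the proof of Proposition 6.9. Part (c) follows from Corollary 6.12, Remark 5.48 and Proposition 6.4. For (b), restriction to $Z_\phi$ preserves the Satake categories by Proposition 5.31, and it commutes with $F$ and with fusion. It is thus induced by a homomorphism $\hat G^\phi\to\hat G^I$. This is the diagonal, since convolution is the restriction of fusion (Proposition 5.51). Part (d) is the construction of the equivalence, see Proposition 6.5 and Theorem 6.11. Part (e) is Proposition 6.6 together with the formula in the proof of Proposition 6.7.

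\subsection{The Schur algebra}

\begin{theorem}\label{thm:schur}
For every base $Y$ we have $\cA_W\in\cE_0(Y)$. There is a canonical map of algebras $\epsilon\colon\cA_W\to\ul A_W$ with fiber in $\cE_1(Y)$. It is compatible with base change and with enlarging $W$.
\end{theorem}

\begin{proof}
We proceed in four steps.

\emph{One leg on the model.} A cell $\A^a\times\Gm^e$ in Synopsis \ref{syn}(e) contributes
\[
(\Z\oplus\Z(1)[1])^{\otimes e}\{d-a-e\}
\]
to $\cA_W$, and $d-a-e\ge0$. So $\cA_W$ is a finite iterated extension of copies of $\Z$ and of motives $\Z(m)[k]$ with $k\ge m\ge1$. In particular $\cA_W\in\cE_0$.

Consider the motives $K$ that admit a map to some $\Z^{\oplus r}$ with fiber in $\cE_1$. For such $K$ we have $\Hom(K,\Z[1])=0$, by Lemma \ref{lem:cells}(2) and $\rH^1(\A^1_\Z,\Z(0))=0$. It follows that this class is stable under extensions, so it contains $\cA_W$. Objects of $\cE_1$ lie in degrees $\le-1$. By Synopsis \ref{syn}(d), the resulting map is therefore the truncation $\cA_W\to A(W)\otimes\Z$, which thus has fiber in $\cE_1$.

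\emph{The algebra lies in $\cE_0$.} On a stratum of the model, $\cA_W$ is the tensor product of the one-leg algebras $\cA_{W_b}$, by Synopsis \ref{syn}(c). So $\cA_W\in\cE_0$ on the model, by Lemma \ref{lem:cells}(1). The same follows over $\tilde Y$ by base change, and over $Y$ by Lemma \ref{lem:coord}.

\emph{The map on the model.} The algebra $\cA_W|_{Z_\phi}$ acts on $F\cS^0_\phi(V)=V\otimes\Z$, naturally in the finite free $A_{W,\phi}$-module $V$. Its action on the element $1$ of the regular module defines
\[
\epsilon_\phi\colon\cA_W|_{Z_\phi}\to A_{W,\phi}\otimes\Z.
\]
By naturality with respect to maps $A_{W,\phi}\to V$, the action on every $V$ is given by $\epsilon_\phi$. In particular $\epsilon_\phi$ is unital and multiplicative in the homotopy category. By Synopsis \ref{syn}(b), the $\epsilon_\phi$ are compatible in the sense of Lemma \ref{lem:cells}(3). So they define a map $\epsilon\colon\cA_W\to\ul A_W$. Applying that lemma to the powers $\cA_W^{\otimes n}\in\cE_0$, we see that $\epsilon$ is unital and multiplicative. By Lemma \ref{lem:modules}(2) it is a map of algebras in a unique way.

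On the stratum indexed by $\phi$, the map $\epsilon$ is the tensor product of the one-leg truncation maps, by Synopsis \ref{syn}(c) and (d). So its fiber lies in $\cE_1$, by the first step and Lemma \ref{lem:cells}(1).

\emph{Descent.} Pull $\epsilon$ back from the model to $\tilde Y$. By Lemma \ref{lem:coord}(3), applied to the powers of $\cA_W$, it descends uniquely to a unital multiplicative map over $Y$. As before, this is a map of algebras. Its fiber lies in $\cE_1(Y)$ by Lemma \ref{lem:coord}(2).

Compatibility with base change follows from the uniqueness of the descent. Compatibility with $W\subset W'$ holds on the model by construction, and it descends in the same way. Since all the spaces of algebra maps involved are discrete, there are no further coherences to check.
\end{proof}

\begin{definition}
For $\cC\subset\cD(Y)$, put
\[
\Rep_{\hat G,I}(\cC)=\colim_W\Mod_{\ul A_W}(\cC),\qquad\Rep^{\mathrm b}_{\hat G^I}(\cC)=\colim_W\Mod_{A_{W,\circ}}(\cC),
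\]
the colimits being taken in $\infty$-categories. The \emph{Satake functor}
\[
\cS\colon\Rep_{\hat G,I}(\cD(Y))\to\cH(Y)
\]
is restriction along $\epsilon$. Thus $F\cS$ is the forgetful functor.
\end{definition}

For $\cC=\cD(Y)$, the maps \eqref{eq:comult} give both categories a symmetric tensor product. Restriction along $\ul A_W\to A_{W,\circ}\otimes\Z$ is a tensor functor $\Rep^{\mathrm b}_{\hat G^I}\to\Rep_{\hat G,I}$.

\subsection{Convolution}
A \emph{lattice representation} is a lattice with an action of some $A_W$.

\begin{lemma}\label{lem:maps}
Let $V$ be a lattice representation, and let $\cK\in\cH(Y)$ satisfy $F\cK\in\cE_0$. Then $\Map(\cK,\cS\ul V)$ is discrete, injects into $\Hom(F\cK,\ul V)$, and is unchanged by pullback to $\tilde Y$. On the model, it is the set of compatible families of maps $\cK|_{Z_\phi}\to\cS^0_\phi(V_\phi)$.
\end{lemma}

\begin{proof}
The space in question is the totalization of the spaces $\Map(\cA_W^{\otimes n}\otimes F\cK,\ul V)$. So the first assertions follow from Lemmas \ref{lem:cells}(3) and \ref{lem:coord}(3). On the model, $\cS^0_\phi(V_\phi)$ is the module $V_\phi\otimes\Z$ with action through $\epsilon_\phi$, by Lemma \ref{lem:modules}(2). The last assertion now follows from Lemma \ref{lem:cells}(3).
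\end{proof}

\begin{theorem}\label{thm:monoidal}
There are natural isomorphisms $\cS M\star\cS M'\cong\cS(M\otimes M')$, compatible with base change, that make $\cS$ monoidal on homotopy categories.
\end{theorem}

\begin{proof}
\emph{Lattice representations.} Let $V,V'$ be lattice representations and put $\cK=\cS\ul V\star\cS\ul V'$. First let $Y$ be the model. The identity of $\cS\ul V$ corresponds under Lemma \ref{lem:maps} to maps $\cS\ul V|_{Z_\phi}\to\cS^0_\phi(V_\phi)$, which are isomorphisms over $Y_\phi$. Convolving them gives
\[
\cK|_{Z_\phi}\to\cS^0_\phi(V_\phi)\star\cS^0_\phi(V'_\phi)\cong\cS^0_\phi(V_\phi\otimes V'_\phi).
\]
These maps are isomorphisms over $Y_\phi$, so $F\cK\in\cE_0$. They are compatible by Synopsis \ref{syn}(b). Hence they define an isomorphism
\[
\kappa_{V,V'}\colon\cS\ul V\star\cS\ul V'\to\cS(\ul{V\otimes V'}).
\]
For general $Y$, Lemma \ref{lem:coord} shows that $F\cK\in\cE_0$. So $\kappa_{V,V'}$ descends uniquely from $\tilde Y$ by Lemma \ref{lem:maps}, and it is an isomorphism by conservativity. The isomorphism of units descends likewise.

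By Lemma \ref{lem:maps}, identities between such maps can be checked on the $Z_\phi$ in the model. There they are identities for the additive monoidal functors $\cS^0_\phi$. It follows that $\kappa$ is natural, associative and unital, and that it commutes with tensoring by lattices with trivial action.

\emph{General modules.} Put $R=\ul A_W$ and $R'=\ul A_{W'}$. Both $\cS(-)\star\cS(-)$ and $\cS(-\otimes-)$ are $\cD(Y)$-bilinear functors $\Mod_R\times\Mod_{R'}\to\cH_{W+W'}$ preserving colimits in each variable. Such functors are classified by their value on $(R,R')$, as a right $R\otimes R'$-module in $\cH_{W+W'}$ \cite[Theorems 4.8.4.1 and 4.8.5.16]{HA}. By the properties just listed, $\kappa_{A_W,A_{W'}}$ commutes with the right actions in the homotopy category. The spaces
\[
\Map\bigl((\cS R\star\cS R')\otimes(R\otimes R')^{\otimes n},\ \cS(R\otimes R')\bigr)
\]
are discrete by Lemma \ref{lem:maps}. So the bar resolution shows that $\kappa_{A_W,A_{W'}}$ is a map of right modules in a unique way. This gives the desired natural isomorphism.

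On lattice representations it agrees with $\kappa$. Indeed, it does so on the free modules $A_W\otimes V$ and $A_{W'}\otimes V'$. These surject onto $V$ and $V'$, and a surjection of lattices induces an injection on $\Hom(-,\ul{V''})$ for any lattice $V''$, by Lemma \ref{lem:cells}(3).

Associativity, unitality and independence of the bounds are equalities between transformations of multilinear functors. By the same classification, they can be checked on the regular modules, where they hold by the first part.
\end{proof}

\begin{remark}
Lemma \ref{lem:maps} also transports Synopsis \ref{syn}(b) and (c) to every curve. Thus the functors $\cS\colon\Rep^{\mathrm b}_{\hat G^I}\to\cH(X^I)$, on finite free representations, satisfy the usual compatibilities with restriction to diagonals and with factorization.
\end{remark}

\section{The global Satake category}\label{sec:satake}

\subsection{Slim categories}
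Slimness is defined over any base by \eqref{eq:slim}. It is equivalent to the contractibility of $\Map(K\otimes M,N)$ for all $K\in\cE_1$ and $M,N\in\cC$, since this condition is stable under colimits and extensions in $K$. Put $\Sat(\cC)=\{\cF\in\cH(Y):F\cF\in\cC\}$.

\begin{theorem}\label{thm:slim}
If $\cC\subset\cD(Y)$ is slim, then $\cS\colon\Rep_{\hat G,I}(\cC)\to\Sat(\cC)$ is an equivalence. More precisely, $\Mod_{\ul A_W}(\cC)\cong\Sat(\cC)\cap\cH_W(Y)$ for every $W$.
\end{theorem}

\begin{proof}
The fiber of $\epsilon^{\otimes n}$ is an iterated extension of the objects $\cA_W^{\otimes a}\otimes\fib(\epsilon)\otimes\ul A_W^{\otimes(n-1-a)}$. It therefore lies in $\cE_1$, by Theorem \ref{thm:schur}. Now apply Lemma \ref{lem:modules}(1) and Proposition \ref{prop:monad}.
\end{proof}

Let $Y=X^I$ and $c_\phi=|I|-|\phi|$. Relative purity gives $j_\phi^!\Z=\Z\{-c_\phi\}$. We call $N\in\cD(X^I)$ \emph{transversal} if the natural maps $j_\phi^*N\{-c_\phi\}\to j_\phi^!N$ are all isomorphisms. This holds for dualizable motives, for motives pulled back from $S$, and for colimits of these.

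\begin{proposition}\label{prop:transversal}
Let $\cC\subset\cD(X^I)$ consist of transversal motives, and suppose that its restriction to each stratum is slim. Then $\cC$ is slim, and
\[
\Rep^{\mathrm b}_{\hat G^I}(\cC)\cong\Rep_{\hat G,I}(\cC)\cong\Sat(\cC).
\]
\end{proposition}

\begin{proof}
For $M,N\in\cC$ and $c=c_\phi$ we have
\[
\Hom(\Z_{Y_\phi}\otimes M(m)[k],N)=\Hom(j_\phi^*M(m+c)[k+2c],j_\phi^*N).
\]
This vanishes whenever $m+c\ge1$ and $k+c\ge m$. The case $k\ge m\ge1$ shows that $\cC$ is slim, by localization.

Let $h\colon\ul A_W\to A_{W,\circ}\otimes\Z$ be the natural map. It is an isomorphism on the open stratum. So $\fib(h^{\otimes n})$ is an iterated extension of copies of $\Z_{Y_\phi}$ and $\Z_{Y_\phi}[-1]$ with $\phi\ne\circ$. The case $m=0$, $k\ge-1$, $c\ge1$ of the vanishing shows that Lemma \ref{lem:modules}(1) applies to $h$. We conclude by Theorem \ref{thm:slim}.
\end{proof}

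The hypothesis of Theorem \ref{thm:slim} cannot be weakened for twist-stable categories.

\begin{proposition}\label{prop:sharp}
Let $G=\Gm$ and $|I|=1$, and let $\cC\subset\cD(Y)$ be stable under finite sums and Tate twists. If $\cS\colon\Rep_{\hat G,I}(\cC)\to\Sat(\cC)$ is an equivalence, then $\cC$ is slim.
\end{proposition}

\begin{proof}
Both sides decompose according to $\nu\in\Z$, and we consider $\nu=0$. There $\ul A_W=\Z$ and $\cA_W=\Z\oplus\Z(1)[1]$ is the motive of $\Gm$. The fiber of $L\Z\to\cS\Z$ has underlying motive $\Z(1)[1]$. This motive spans a slim category by \eqref{eq:van}, so the fiber is $\cS\Z(1)[1]$ by Theorem \ref{thm:slim}. For $M,N\in\cC$ we obtain a triangle
\[
\cS M(1)[1]\to LM\to\cS M.
\]
Hence the split surjection of mapping spectra $F\colon\map(\cS M,\cS N)\to\map(M,N)$ has fiber $\map(\cS M(1)[2],\cS N)$. This fiber has $\map(M(1)[2],N)$ as a retract. So full faithfulness forces $\Hom(M(1)[k],N)=0$ for $k\ge2$.

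Given $\alpha\colon M(1)[1]\to N$, let $\cF$ be the pushout of $LM\leftarrow\cS M(1)[1]\to\cS N$. Then $F\cF=M\oplus N\in\cC$, and the summand $\Z(1)[1]$ of $\cA_W$ acts on $M$ by $\alpha$. This summand acts by zero on objects in the image of $\cS$. So essential surjectivity forces $\alpha=0$. Since $\cC$ is twist-stable, it is slim.
\end{proof}

For example, the equivalence for finite sums of the motives $\Z(n)$ holds exactly when $Y$ satisfies Beilinson--Soul\'e vanishing. An unconditional statement must therefore use the heart of a t-structure, which need not contain $\Z$.

\subsection{t-structures}\label{sec:t}
Fix an accessible t-structure on each $\DM(Y_\phi)$ for which the Tate twist is t-exact. Extend it to $\cD(Y_\phi)$ so that $(\frac12)$ is t-exact. Glue these to a t-structure on $\cD(Y)$, with heart $\rM(Y)$. Its connective part $\cD^{\le0}$ is detected by the functors $j_\phi^*$. Therefore
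\begin{equation}\label{eq:exact}
\cE_r\otimes\cD^{\le0}\subset\cD^{\le-r}.
\end{equation}
In particular, $\rM(Y)$ is slim.

\begin{proposition}\label{prop:t}
There is a unique t-structure on $\cH(Y)$ for which $F$ is t-exact. An object $\cF$ is connective if and only if
\[
(t^\mu)^*u^*\cF\in\cD(Y_\phi)^{\le-\langle2\rho,\mu\rangle}\qquad\text{for all $\phi$ and all dominant $\mu\in X_*(T)^\phi$.}
\]
\end{proposition}

\begin{proof}
Give $\cH_W$ the t-structure generated by $L(\cD^{\le0})$ \cite[Proposition 1.4.4.11]{HA}. Then $F$ is left t-exact by adjunction. It is right t-exact by \eqref{eq:exact}, since $FL=\cA_W\otimes-$ and $\cA_W\in\cE_0$. Being conservative, $F$ detects both halves of the t-structure. This gives uniqueness and compatibility with enlarging $W$.

For the second claim we may assume that $Y=Y_\phi$, and index the legs by the blocks of $\phi$. The sections $t^\mu$ and $t^{w_0\mu}$ differ by an element of $G(\Z)$. So we must show that $F\cF$ is connective if and only if all $s_\mu\cF$ are.

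Let $\iota\colon\Gr^\mu\to\Gr$ be an orbit and $\cG$ an equivariant motive on it, with $s_\mu\cG$ connective. We claim that $F\iota_!\cG$ is connective. Let $W$ be the bound formed by the cocharacters below $\mu$. On $\cH_W$ we have $s_\mu=F_{w_0\mu}$ by \eqref{eq:extreme}. Its left adjoint $L_{w_0\mu}$ is a direct summand of $L$, and its values are extended by zero from the open orbit. So $FL_{w_0\mu}\Z$ and $R=s_\mu L_{w_0\mu}\Z$ are summands of $\cA_W$, and lie in $\cE_0$. On motives on the orbit, $s_\mu$ is conservative and preserves colimits. The bar resolution therefore expresses $\iota_!\cG$ as a colimit of the objects $L_{w_0\mu}(R^{\otimes n}\otimes s_\mu\cG)$. The claim follows from \eqref{eq:exact}.

We now argue by induction on the closure of the support of $\cF$. Choose a maximal $\mu$ with $s_\mu\cF\ne0$, and consider the localization triangle $\iota_!\iota^*\cF\to\cF\to\cF'$. If all $s_{\mu'}\cF$ are connective, then $F$ sends both outer terms to connective objects, by the claim and by induction. Conversely, suppose $F\cF$ is connective. Then so is its summand $s_\mu\cF$, by \eqref{eq:extreme}. By the claim, $F\cF'$ is connective as well, and induction applies.
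\end{proof}

A \emph{bounded action} of $\hat G^\phi$ on an object $N$ is a coaction of $\cO(\hat G^\phi)$ factoring through some $A_{W,\phi}^\vee$. Equivalently, it is given by a ring map $A_{W,\phi}\to\End(N)$. Bounded actions on the objects $M|_{U_\phi}$ are \emph{compatible} if, for $\psi\le\phi$, the action of $\hat G^\psi$ restricts on $U_\phi\subset U_\psi$ to the one through the diagonal $\hat G^\psi\to\hat G^\phi$.

\begin{proof}[Proof of Theorem \ref{intro:main}]
(1) By Proposition \ref{prop:t}, the heart is $\Sat(\rM(Y))$. By Theorem \ref{thm:slim}, this is $\Rep_{\hat G,I}(\rM(Y))$. For $M,N\in\rM(Y)$, the spaces $\Map(\ul A_W^{\otimes n}\otimes M,N)$ are discrete by \eqref{eq:exact}. So module structures and module maps can be described in the homotopy category, by Lemma \ref{lem:modules}(2). By the first formula in \eqref{eq:end}, a map $\ul A_W^{\otimes n}\otimes M\to N$ is a compatible family of additive maps
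\[
A_{W,\phi}^{\otimes n}\to\Hom(M|_{U_\phi},N|_{U_\phi}).
\]
Hence an $\ul A_W$-module structure on $M$ is a compatible family of ring maps $A_{W,\phi}\to\End(M|_{U_\phi})$. Module maps are those that commute with all these actions.

(2) As in Proposition \ref{prop:t}, the category $\Mod_{\ul A_W}(\cD(Y))$ has a t-structure for which the forgetful functor is t-exact. Then $\cS$ is t-exact, and under the hypothesis the tensor product of modules is right t-exact. Theorem \ref{thm:monoidal} gives
\[
\rH^0(\cS M\star\cS M')\cong\cS\,\rH^0(M\otimes M')
\]
for $M,M'$ in the heart. All iterated convolutions and truncations of such objects lie in the image of $\cS$. So truncated convolution inherits its associativity and unit constraints from $\star$, and the displayed isomorphisms respect them.

(3) The restriction of $\cL$ to a stratum lies in a heart, so it is slim. Apply Proposition \ref{prop:transversal}.
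\end{proof}

In the situation of (2), the symmetry of the tensor product makes truncated convolution symmetric monoidal. This is the unique symmetry compatible with $F$, as is the one obtained from fusion in \cite[Remark 5.48]{CHS}.

\subsection{Tate motives}\label{sec:tate}

\begin{remark}\label{rem:graded}
We explain how to remove the square root. The map $\epsilon$ sends the projector onto $F_\nu$ to the projector onto the $\nu$-weight space $M_\nu$ of the diagonal torus. This holds on the model by Synopsis \ref{syn}(a), and it descends by Lemma \ref{lem:coord}(3). Hence $\cS M$ lies in $\DM(\Hck)\subset\cD(\Hck)$ exactly when all $M_\nu(-\pr\nu)$ lie in $\DM(Y)$.

The tensor functor $M\mapsto\bigoplus_\nu M_\nu(-\pr\nu)$ identifies these representations with the representations, on objects of $\DM(Y)$, of the graded form of $\hat G$ whose simple root spaces are $\Z(-1)$. This is the graded group of \cite[Theorem 6.18]{CHS}. So Theorem \ref{intro:main} also holds for $\DM$, with this graded group and the fiber functor $F^{\mathrm{gr}}=\bigoplus_\nu F_\nu(-\pr\nu)$ of \cite{CHS}.
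\end{remark}

Let $X=\A^1$ and let $S$ be arbitrary. By homotopy invariance we regard $\MTM(S)$ as a full subcategory of $\DM(X^I)$. Let $\Sat_W^{G,I}$ consist of the motives $\cF\in\DM(\Hck^W)$ with $F^{\mathrm{gr}}\cF\in\MTM(S)$. As in \cite[5.27]{CHS}, let $\Sat^{G,I}$ be the colimit of these categories in presentable categories.

\begin{proof}[Proof of Corollary \ref{intro:BS}]
Give each $\DM(X^\phi)$ the t-structure generated by the $\Z(n)$. The hypothesis of Theorem \ref{intro:main}(2) holds. The pullback $\DTM(S)\to\DM(X^\phi)$ is clearly right t-exact. It is left t-exact because the motive of $X^\phi=\Conf_\phi$ over $S$ is a sum of motives $\Z(m)[m]$ with $m\ge0$, as we saw in Lemma \ref{lem:coord}. Motives pulled back from $S$ are transversal. So $\DTM(S)\to\DM(X^I)$ is t-exact, and Proposition \ref{prop:transversal} applies to $\MTM(S)$.

With Remark \ref{rem:graded}, we obtain equivalences
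\[
\Sat_W^{G,I}\cong\Mod_{A_{W,\circ}}(\MTM(S)),
\]
where $A_{W,\circ}$ now carries its grading. They are compatible with enlarging $W$, and with the truncated products by Theorem \ref{intro:main}(2).

The t-structure on $\DTM(S)$ is compactly generated, so filtered colimits in $\MTM(S)$ are exact. As $\cO(\hat G^I)$ is the filtered union of the $A_{W,\circ}^\vee$, every comodule is the union of its maximal $W$-bounded subcomodules. Hence the colimit of the right hand sides is $\Rep_{\hat G^I}(\MTM(S))$, and the monoidal structures extend by continuity.
\end{proof}

\begin{remark}
Suppose $S$ satisfies the hypotheses of \cite{CHS}, to which the numbers in this remark refer. Take on $X^\phi$ the t-structure generated by the $\Z(n)[|\phi|]$. Then the heart in Theorem \ref{intro:main}(1), formed in $\DM$, consists of the bounded objects of their category $\MTM(\Hck_{G,I})$. Indeed, both are detected by $F^{\mathrm{gr}}$, by Propositions 5.7 and 5.10 and Lemma 5.9.

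Moreover, our $\Sat_W^{G,I}$ is theirs, up to the shift $[|I|]$. It contains theirs by Definition 5.33. Conversely, each of its objects is a quotient of one of the form $\cS(A_{W,\circ})\otimes M$ with $M\in\MTM(S)$. These lie in their category by Proposition 6.8, and that category is stable under quotients by Theorem 5.26.
\end{remark}

\begin{proof}[Proof of Corollary \ref{intro:derived}]
Let $\cC\subset\cD(X^I)$ be the thick subcategory generated by $\Z$. Its objects are dualizable, and its restriction to each stratum is slim by \eqref{eq:van}. So $\Sat(\cC)\cong\Rep^{\mathrm b}_{\hat G^I}(\cC)$ by Proposition \ref{prop:transversal}, and this is monoidal by Theorem \ref{thm:monoidal}.

By hypothesis, $\cC$ is the category of perfect complexes of abelian groups. Since $A_{W,\circ}$ is finite over $\Z$, the category $\Mod_{A_{W,\circ}}(\cC)$ is the bounded derived category of finitely generated $A_{W,\circ}$-modules. The filtered union of these abelian categories is the category of finitely generated $\hat G^I$-modules, and bounded derived categories commute with such unions.
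\end{proof}

\end{document}
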